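\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\CA}{{\mathcal C}}
\newcommand{\Var}{\operatorname{Var}}
\def\pn{\medskip\par\noindent}

\begin{document}
\title{On the arc index of polygonal and polynomial knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a knot made of $n$ polynomial arcs of bounded degree has arc index at most $n^{3/2+o(1)}$. Hence every alternating knot of crossing number $N$ has stick number at least $N^{2/3-o(1)}$, whereas counting crossings only gives about $\sqrt{2N}$. We also prove that a polynomial knot of degree $(a,b,c)$ with a Chebyshev diagram has arc index $O((ab)^{2/3}c^{1/3})$. The proofs combine polynomial partitioning with arc presentations of tangles.
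\end{abstract}
\maketitle

\section{Introduction}

Every knot can be drawn as a closed polygon, and also as the closure of a polynomial curve $\RR\to\RR^3$, see \cite{Sh,Va}. The least number of edges is the \emph{stick number} of the knot, and the least degree is its \emph{polynomial degree}. The known general lower bounds for these invariants in terms of the crossing number $N$ come from counting the double points of a projection. For a polygon with $n$ edges and for a polynomial knot of degree $d$, this gives respectively
$$N\le \frac{(n-3)(n-4)}2\qquad\text{and}\qquad N\le\frac{(d-2)(d-3)}2,$$
see \cite{Ne,Ca} and \cite{BKP1}. Both bounds say that the complexity is at least about $\sqrt{2N}$. The exponent $1/2$ is optimal for arbitrary knots, since the $(p,p+1)$ torus knot has crossing number $p^2-1$ and stick number $2p+2$ \cite{ABGW}.

\begin{exa}[Chebyshev diagrams \cite{KP}]\label{ex:cheb}
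Let $a<b$ be coprime, and let $T_a,T_b$ be the Chebyshev polynomials. The plane curve $(T_a(t),T_b(t))$ has $(a-1)(b-1)/2$ crossings, which is the largest possible number. We say that a polynomial knot $(T_a(t),T_b(t),z(t))$ has a \emph{Chebyshev diagram}. Every knot has a representation of this kind. If the diagram is alternating, then $\deg z\ge ab-a-b$, by a result of Brugall\'e, Koseleff and Pecker \cite[Proposition 4.1]{BKP1}.
\end{exa}

This example suggests that alternating knots are much harder to represent than the count of crossings indicates. The difficulty is that an alternating knot also has non-alternating diagrams. For alternating knots of degree $d>5$, the above bound is improved in \cite{BKP1} by one unit, to $N\le (d-1)(d-4)/2$. Linear lower bounds are known for two-bridge knots \cite{BKP1,BKP2}, but only for representations whose first coordinate has degree $3$. The stick number is at most $3(N+1)/2$ \cite{HO}. To our knowledge, no lower bound of larger order than $\sqrt N$ was known for it, even for the $(2,N)$ torus knots.

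In this paper we raise the exponent $1/2$, by comparing a representation with the arc index instead of the crossing number. The \emph{arc index} $\alpha(K)$ of a link is the least number of half-planes with a common boundary line whose union contains a copy of $K$, each half-plane containing a single arc \cite{Cr}. We rely on the following result, in which equality holds by \cite{BP}.
\pn
{\bf Theorem A.} (\cite{MB,Th})
{\em A non-split alternating link of crossing number $N$ has arc index at least $N+2$.}
\pn
A \emph{spline link of degree $\delta$} is a link made of finitely many arcs $\gamma_e([0,1])$ joined end to end without cusps, where each $\gamma_e$ is a polynomial map of degree at most $\delta$ with nowhere vanishing derivative. Polygonal links are the spline links of degree $1$. Here is our main result.
\pn
{\bf Theorem \ref{thm:main}.}
{\em For every $\delta\ge1$ there is a constant $C$ such that every spline link $K$ of degree $\delta$ with $n\ge2$ arcs satisfies
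$$\alpha(K)\le n^{3/2}\exp\bigl(C\sqrt{\log n}\,\bigr).$$}
\pn
{\bf Corollary \ref{cor:stick}.}
{\em Every nontrivial alternating knot of crossing number $N$ has stick number at least $N^{2/3}\exp(-C\sqrt{\log N})$.}
\pn
The proof uses the polynomial partitioning method of Guth and Katz \cite{GK,Gu}. The closest earlier result is that of Aronov and Sharir \cite{AS}. They showed that $n$ lines in space can be cut into $n^{3/2+o(1)}$ pieces among which the relation ``passes above'' has no cycle. We take from them the recursive partition of the arcs, and the idea of a level function attached to a polynomial. The idea of measuring an alternating knot by an invariant linear in $N$ was used by Diao for ropelength \cite{Di}.

The absence of cycles does not by itself bound the arc index. Indeed, every two-bridge knot has a diagram made of two overpasses and two underpasses. What we show is that the arc index is controlled by a recursive subdivision of space into curved prisms, a curved version of the binary space partitions of \cite{PY}. It is bounded by the number of points where the knot meets the walls, multiplied by the depth of the subdivision, up to terms which are easy to estimate (Proposition \ref{prop:prisms}).

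The same tools apply to a single polynomial arc of high degree.
\pn
{\bf Corollary \ref{cor:cheb}.}
{\em Let $K$ be a polynomial knot $(T_a,T_b,z)$ with $a<b\le c$ and $\deg z\le c$. Then $\alpha(K)\le C(ab)^{2/3}c^{1/3}$, where $C$ is an absolute constant. In particular, if $K$ is an alternating knot of crossing number $N$, then $N\le Cc^{5/3}$.}
\pn
Here the diagram need not be alternating. More generally, Theorem \ref{thm:poly} applies to any regular diagram of coprime bidegree, with a loss depending on how often two of its arcs cross. We do not know how to avoid this loss. So we do not improve the exponent for arbitrary polynomial knots, and we do not know whether our exponents are optimal.

\medskip
Section \ref{sec:tangles} extends the arc index to tangles, and describes its behaviour when a diagram is cut in three different directions. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:main}. Section \ref{sec:poly} deals with polynomial knots, and depends only on Section \ref{sec:tangles}.

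\section{Arc presentations of tangles}\label{sec:tangles}

\subsection{Chord presentations}
Let $\Delta$ be a closed disc. A \emph{tangle} over $\Delta$ is a tame compact $1$-manifold, properly embedded in $\Delta\times(0,1)$, whose ends lie over distinct points of $\partial\Delta$. Tangles are considered up to isotopies keeping each end over its point. A \emph{chord} is a simple arc properly embedded in a horizontal disc $\Delta\times\{h\}$.

\begin{defi}
A chord presentation is a finite family of chords at distinct heights, with at most two ends over each point of $\partial\Delta$. It represents the tangle obtained by connecting any two ends over the same point by a vertical segment, called a joint, and by pushing the joints slightly inside. We denote by $\kappa(T)$ the least number of chords in a presentation of the tangle $T$.
\end{defi}

If each vertical segment of $\partial\Delta\times[0,1]$ is collapsed to a point, the horizontal discs become the pages of an open book. Hence $\alpha(K)\le\kappa(K)$ for every link $K$.

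\begin{lemma}\label{lem:stack}
\begin{enumerate}
\item Let $T_1,\dots,T_r$ be tangles over $\Delta$, having altogether at most two ends over each point. Let $T$ be obtained by placing them one above the other and connecting the ends which lie over the same point. Then $\kappa(T)\le\sum_i\kappa(T_i)$.
\item Suppose that a properly embedded arc of $\Delta$ meets a diagram of $T$ transversally in $k$ points, and divides it into diagrams of $T_1$ and $T_2$. Then $\kappa(T)\le\kappa(T_1)+\kappa(T_2)+k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take minimal presentations of the $T_i$. Move their joints slightly, so that no joint lies over the same point as another joint or an end. Then place the presentations one above the other.

(2) Slit $\Delta$ along the arc, from one of its ends until just after the last of the $k$ points. We obtain a disc $\Delta'$, the boundary connected sum of the two halves of $\Delta$. It carries the tangle $T_1\sqcup T_2$, which has a presentation with $\kappa(T_1)+\kappa(T_2)$ chords. The two sides of the slit form an interval $J\subset\partial\Delta'$. This interval contains the $2k$ new ends and no other end. We recover $T$ by attaching $k$ nested caps along $J$, outside $\Delta'$. Rotate these caps about $J$ until they lie above the presentation. They become $k$ additional chords.
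\end{proof}

\subsection{Open diagrams}
A \emph{base} is a disc of the form
$$\Delta=\{(x,y)\ |\ x_0\le x\le x_1,\ \varphi_0(x)\le y\le\varphi_1(x)\},$$
where $\varphi_0,\varphi_1$ are continuous and $\varphi_0<\varphi_1$ on $(x_0,x_1)$. We need diagrams in a base whose strands may stop in the interior, where they escape upwards or downwards.

\begin{defi}
An open diagram $\DD$ in $\Delta$ is a regular diagram of a compact $1$-manifold whose ends may lie in the interior of $\Delta$, each interior end carrying a sign. Its events are its crossings, its ends and the local extrema of $x$ along it. We require that the events are finite in number, and that those outside the lines $x=x_0$ and $x=x_1$ have distinct abscissae.

The completion of $\DD$ is the tangle obtained by extending each interior end to $\partial\Delta$ by a ray in the direction of increasing $y$. The ray passes over everything if the end is positive, and under everything if it is negative.
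\end{defi}

We write $\kappa(\DD)$ for the value of $\kappa$ on the completion, and $k(\DD)$ for the number of ends of $\DD$. A ray may create many crossings. The next lemma shows that they cost nothing.

\begin{lemma}\label{lem:sweep}
The number $\kappa(\DD)$ is at most the number of events of $\DD$.
\end{lemma}

\begin{proof}
We may suppose that $\Delta$ is a rectangle. Remove from $\DD$ a small piece around each extremum, and a small piece of the upper strand around each crossing. What remains is a family of disjoint graphs over intervals of the $x$-axis.

The relation ``has smaller ordinate at some abscissa'' has no cycle in this family. Indeed, in a shortest cycle consider the graph whose interval ends first. Its two neighbours are both defined just before that end, so they are comparable, and the cycle can be shortened. We can therefore give distinct constant ordinates to the graphs, in a way compatible with this relation.

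The completion then becomes a rectangular diagram. The graphs become \emph{long segments}, parallel to the $x$-axis. Each event at an abscissa $\tau\in(x_0,x_1)$ gives one \emph{cross segment} $s_\tau$, parallel to the $y$-axis. It passes over all the long segments that it crosses, or under all of them. We call it upper or lower accordingly, and upper if it crosses none.

Extend $s_\tau$, from each of its ends interior to $\Delta$, parallel to the $x$-axis until it reaches the side $x=x_0$. This gives a simple arc with both ends on $\partial\Delta$. Place this arc at a height $h_\tau$, chosen as follows. For upper segments $h_\tau$ is larger than $1/2$ and decreases with $\tau$. For lower segments it is smaller than $1/2$ and increases with $\tau$. Finally, for each long segment reaching the side $x=x_1$, add the full chord with the same ordinate, at a height very close to $1/2$.

We claim that these chords present the completion. Consider a long segment going from an abscissa $\tau>x_0$ to an abscissa $\tau'$. The two chords attached to it run one above the other over $[x_0,\tau]$, and are connected by a joint at $x=x_0$. Every cross segment $s_\sigma$ with $\sigma<\tau$ lies above both chords or below both. So the doubled part can be retracted. Over $[\tau,\tau']$, the remaining chord passes below the upper cross segments and above the lower ones. This last statement also holds for long segments starting at $x_0$. The claim follows, and we have used at most one chord for each event.
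\end{proof}

\subsection{Cutting an open diagram}
We consider three ways of dividing an open diagram $\DD$ into two open diagrams $\DD_1$ and $\DD_2$. The cuts are transverse to $\DD$ and avoid its events.
\begin{itemize}
\item[---] An \emph{$x$-cut} divides the base along a segment $x=\text{const}$, whose abscissa is not that of an event.
\item[---] A \emph{$y$-cut} divides the base along a graph $y=\chi(x)$, with $\varphi_0<\chi<\varphi_1$ on $(x_0,x_1)$. We let $\DD_1$ be the part where $y\le\chi(x)$.
\item[---] A \emph{$z$-cut} keeps the base, and cuts $\DD$ at finitely many interior points. Each of them separates a piece of $\DD_1$ from a piece of $\DD_2$, and is a positive end of $\DD_1$ and a negative end of $\DD_2$. We require that $\DD_2$ passes over $\DD_1$ wherever they cross, that $\DD_2$ contains all positive ends of $\DD$, and that $\DD_1$ contains all negative ones.
\end{itemize}
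For $y$-cuts and $z$-cuts, the abscissae of the new ends must differ from each other and from those of the events of $\DD$.

\begin{prop}\label{prop:cuts}
For each of these cuts we have
$$\kappa(\DD)\le\kappa(\DD_1)+\kappa(\DD_2)+2k(\DD_1).$$
For a $z$-cut the last term can be omitted.
\end{prop}

\begin{proof}
An $x$-cut meets no ray, so Lemma \ref{lem:stack}(2) applies directly.

A $y$-cut meets the completion of $\DD$ in at most $k(\DD_1)$ points. On one side we see the completion of $\DD_1$. On the other side we see the completion of $\DD_2$, together with the continuations of the rays of $\DD_1$. These are disjoint simple arcs, each lying above or below everything else. By Lemma \ref{lem:stack}(1), on this side $\kappa$ is at most $\kappa(\DD_2)+k(\DD_1)$. We conclude by Lemma \ref{lem:stack}(2).

For a $z$-cut, place the completion of $\DD_2$ above that of $\DD_1$. Each cutting point emits one ray at the top of the lower layer, and one ray at the bottom of the upper layer. These two rays have the same projection, and we connect them at the boundary. They bound a vertical strip which meets nothing else, so they can be retracted. The result is the completion of $\DD$, and Lemma \ref{lem:stack}(1) applies.
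\end{proof}

A \emph{level function} on a diagram is an integer-valued step function $\lambda$ on the underlying $1$-manifold with the following properties. It is constant near each of the two points of any crossing, and its value at the upper point is at least its value at the lower point. It \emph{separates} the crossing if these two values differ. We denote by $\Var\lambda$ the sum of the absolute values of its jumps.

\begin{cor}\label{cor:level}
Let $\DD$ be an open diagram with no interior end and with $e$ extrema. Let $\lambda$ be a level function which separates all but $c_0$ crossings. Then
$$\kappa(\DD)\le e+k(\DD)+c_0+2\Var\lambda .$$
\end{cor}

\begin{proof}
Replace each jump by unit jumps at nearby points in general position. Split off the levels of $\lambda$ one at a time, starting with the lowest. These operations are $z$-cuts. The resulting open diagrams have $e+k(\DD)+c_0+2\Var\lambda$ events in all, and we apply Lemma \ref{lem:sweep} to each of them.
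\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Subdivisions into prisms}
A \emph{prism} is an open set
$$\Pi=\{x_0<x<x_1,\ \ \varphi_0(x)<y<\varphi_1(x),\ \ \psi_0(x,y)<z<\psi_1(x,y)\},$$
where $\varphi_0<\varphi_1$ and $\psi_0<\psi_1$ are bounded continuous semialgebraic functions. The functions $\varphi_i$ extend continuously to $[x_0,x_1]$, so the closure of the projection of $\Pi$ is a base. A \emph{wall} of $\Pi$ is its intersection with one of the following surfaces:
\begin{itemize}
\item[---] a plane $x=\chi$, with $x_0<\chi<x_1$;
\item[---] a cylinder $y=\chi(x)$, with $\varphi_0<\chi<\varphi_1$;
\item[---] a graph $z=\chi(x,y)$, with $\psi_0<\chi<\psi_1$.
\end{itemize}
Here $\chi$ is continuous and semialgebraic. We speak of $x$-walls, $y$-walls and $z$-walls. A wall divides $\Pi$ into two prisms.

A \emph{subdivision} of an open box $\Omega$ is obtained by repeating this operation finitely many times. The prisms which are not divided are called \emph{final}. The \emph{depth} is the largest number of successive divisions leading to a final prism.

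Let $K\subset\Omega$ be a piecewise smooth link whose $xy$-diagram is regular and has finitely many extrema of $x$. We say that $K$ is in \emph{general position} if the following conditions hold.
\begin{itemize}
\item[(G1)] The link meets the walls transversally, at finitely many points where both are smooth. Its diagram avoids the corners of all the bases. No point of $K$ on a $z$-wall projects to the boundary of a base.
\item[(G2)] The crossings, the extrema and the points of $K$ on $y$-walls and $z$-walls have distinct abscissae, none of which is the abscissa of an $x$-wall.
\end{itemize}
Condition (G1) holds after a generic translation. Condition (G2) can then be obtained by an arbitrarily small perturbation, which changes neither the number of crossings, nor that of extrema, nor that of points on the walls.

\begin{prop}\label{prop:prisms}
Let $K$ be in general position with respect to a subdivision of depth $h$. Suppose that $K$ has $S$ points on the walls and $e$ extrema of $x$, and that $c_0$ crossings have both their points in the same final prism. Then
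$$\alpha(K)\le e+c_0+(4h+2)S.$$
\end{prop}

\begin{proof}
For each prism $\Pi$ occurring in the subdivision, the closure of $K\cap\Pi$ projects to an open diagram $\DD(\Pi)$ in the base of $\Pi$. An interior end comes from a point of the top face or of the bottom face of $\Pi$. We give it the positive sign in the first case and the negative sign in the second. The diagram $\DD(\Omega)$ is that of $K$. An $x$-wall, a $y$-wall or a $z$-wall of $\Pi$ induces a cut of $\DD(\Pi)$ of the same name. By Proposition \ref{prop:cuts},
$$\alpha(K)\le\sum_{\Pi\text{ final}}\kappa(\DD(\Pi))+2\sum_{\Pi\ne\Omega}k(\DD(\Pi)).$$
Each end of a diagram $\DD(\Pi)$ is one of the $S$ points on the walls. On each of its two sides along $K$, such a point is an end for at most $h$ nested prisms, exactly one of which is final. So the second sum is at most $2hS$. By Lemma \ref{lem:sweep}, the first sum is at most $e+c_0+2S$.
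\end{proof}

\subsection{Partitioning the arcs}
We now construct a subdivision whose walls meet a given spline link in few points. We denote by $Z(P)$ the real zero set of a polynomial $P$. We use the following case of Guth's theorem.
\pn
{\bf Theorem B.} (\cite{Gu})
{\em Let $\Gamma$ be a finite set of real algebraic curves in $\RR^3$, each defined by at most $m$ equations of degree at most $m$. For every $D\ge1$ there is a nonzero polynomial $P$ of degree at most $D$, such that every connected component of $\RR^3\setminus Z(P)$ meets at most $C(m)|\Gamma|/D^2$ curves of $\Gamma$.}
\pn
In the rest of this section, $K$ is a spline link of degree $\delta$ with $n$ arcs, and implied constants depend only on $\delta$. By subdividing arcs, we may assume that each component has at least three of them. The link is determined by the points $\gamma_e(j/\delta)$, $0\le j\le\delta$, where consecutive arcs share a point. A small motion of these points does not change the link type. So we may assume that their coordinates are algebraically independent over $\QQ$, and that the $xy$-diagram is regular. Each arc then carries $O(1)$ extrema of $x$, and any two arcs, distinct or not, have $O(1)$ crossings.

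We say that an arc $\gamma$ is \emph{transverse} to $P$ if $P\circ\gamma$ has only simple zeros in $[0,1]$, and none at $0$ or $1$. In this case, the set of components of $\RR^3\setminus Z(P)$ met by $\gamma$ does not change under a small perturbation of $\gamma$.

\begin{lemma}\label{lem:partition}
There is a constant $C_0$ with the following property. Let $D\ge1$ be an integer, and let $\EE$ be a set of at least $D^5$ arcs of $K$. Then there is a nonzero polynomial $P$ of degree at most $D$ such that all arcs of $\EE$ are transverse to $P$, and every component of $\RR^3\setminus Z(P)$ meets at most $C_0|\EE|/D^2$ of them.
\end{lemma}

\begin{proof}
Apply Theorem B to the Zariski closures of the arcs. We obtain a polynomial $P_0$, which we may take square-free. Let $F$ be the field generated by its coefficients.

The singular set of $Z(P_0)$ has dimension at most one. By Sard's theorem, almost every translate of a given arc is therefore transverse to $P_0$. Hence the polynomial maps of degree at most $\delta$ which are not transverse to $P_0$ form a semialgebraic set with empty interior, defined over $F$. This set is contained in a hypersurface defined over $F$.

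The coefficients of a family of pairwise disjoint arcs of $K$ are algebraically independent over $\QQ$. Each non-transverse arc in the family lowers their transcendence degree over $F$ by at least one. So the family contains at most $\operatorname{trdeg}_\QQ F\le\binom{D+3}{3}$ non-transverse arcs. Since an arc meets only two others, $K$ has $O(D^3)$ non-transverse arcs in all.

Let $P$ be a small generic translate of $P_0$. All arcs of $\EE$ are transverse to $P$. Those which were transverse to $P_0$ meet the same components as before. The others add at most $O(D^3)=O(|\EE|/D^2)$ to the number of arcs meeting any component.
\end{proof}

We also use the cylindrical algebraic decomposition, see \cite[Chapters 5 and 11]{BPR}. It associates to a family of $s$ polynomials of degree at most $D$ in $x,y,z$ a decomposition of $\RR^3$ into $(sD)^{O(1)}$ cells, on each of which these polynomials have constant signs. The open cells are obtained by cutting along planes $x=\text{const}$, then along graphs $y=\chi(x)$, and then along graphs $z=\chi(x,y)$. All these walls lie in an algebraic surface of degree $(sD)^{O(1)}$. The construction uses elimination polynomials attached to single members and to pairs of members of the family. In particular, enlarging the family refines the decomposition.

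\begin{thm}\label{thm:main}
For every $\delta\ge1$ there is a constant $C$ such that every spline link $K$ of degree $\delta$ with $n\ge2$ arcs satisfies
$$\alpha(K)\le n^{3/2}\exp\bigl(C\sqrt{\log n}\,\bigr).$$
\end{thm}

\begin{proof}
By Lemma \ref{lem:sweep} we have $\alpha(K)=O(n^2)$, so we may assume that $n$ is large. Put $\ell=\sqrt{\log n}$ and $D=\lceil e^{\ell}\rceil$.

\smallskip
\emph{The tree.} We construct a rooted tree, each node $\nu$ of which carries a set $\EE_\nu$ of arcs. The root carries all of them. If $|\EE_\nu|<D^5$, then $\nu$ is a leaf. Otherwise let $P_\nu$ be given by Lemma \ref{lem:partition}. The node $\nu$ has one child for each component of $\RR^3\setminus Z(P_\nu)$ which meets an arc of $\EE_\nu$. This child carries the arcs of $\EE_\nu$ which meet that component.

The size of $\EE_\nu$ is divided by at least $D^2/C_0$ at each step. So the height $L$ of the tree satisfies
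$$L\le1+\frac{\log n}{\log(D^2/C_0)}\le\frac\ell2+O(1).$$
An arc of $\EE_\nu$ meets $Z(P_\nu)$ in at most $\delta D$ points, so it belongs to at most $\delta D+1$ children of $\nu$. Therefore
\begin{equation}\label{eq:total}
\sum_\nu|\EE_\nu|\le(L+1)\,n\,(\delta D+1)^L\le n^{3/2}e^{O(\ell)} .
\end{equation}

\smallskip
\emph{The subdivision.} Choose an open box $\Omega$ containing $K$. For a node $\nu$ which is not a leaf, consider the family formed by the equations of the faces of $\Omega$, the polynomial $P_\nu$, and the polynomials of all ancestors of $\nu$. Let $\CA_\nu$ be its cylindrical decomposition. It refines the decomposition attached to the parent of $\nu$. There is a number
$$A=((L+6)D)^{O(1)}=e^{O(\ell)}$$
such that every $\CA_\nu$ has at most $A$ cells, and its walls lie in a surface $W_\nu$ of degree at most $A$.

We subdivide $\Omega$ and label some of the prisms by nodes. The labels will have this property: every arc meeting a prism labelled $\nu$ belongs to $\EE_\nu$. The box $\Omega$ is labelled by the root.

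Let $\Pi$ be a prism labelled $\nu$. If $\nu$ is a leaf, then $\Pi$ is final. Otherwise, divide $\Pi$ into the open cells of $\CA_\nu$ that it contains, using first the $x$-walls, then the $y$-walls, and then the $z$-walls. Each cell is reached after at most $A$ successive divisions, and lies in one component of $\RR^3\setminus Z(P_\nu)$. If this component corresponds to a child of $\nu$, we label the cell by that child. If not, the cell does not meet $K$, and we declare it final. The property of the labels is preserved. Note that many prisms share the same label, and hence the same polynomial. This is what keeps the number of points on the walls small.

The depth of the subdivision is $h\le LA=e^{O(\ell)}$.

\smallskip
\emph{Counting.} Translate $K$ by a small generic vector. Then (G1) holds, and no arc is contained in a surface $W_\nu$. By transversality, the property of the labels still holds. A point of $K$ on a wall belongs, for some $\nu$, to $W_\nu$ and to an arc of $\EE_\nu$. Hence
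$$S\le\delta A\sum_\nu|\EE_\nu| .$$
A crossing whose two points lie in the same final prism involves two arcs carried by the same leaf. Hence
$$c_0=O\Bigl(\sum_{\nu\text{ leaf}}|\EE_\nu|^2\Bigr)=O\Bigl(D^5\sum_\nu|\EE_\nu|\Bigr).$$
The number of extrema is $O(n)$. A last small perturbation gives (G2) and preserves these estimates. The theorem now follows from Proposition \ref{prop:prisms} and \eqref{eq:total}.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:stick}
For every $\delta$ there is a constant $C$ such that any spline representation of degree $\delta$ of a non-split alternating link of crossing number $N\ge2$ has at least
$$N^{2/3}\exp\bigl(-C\sqrt{\log N}\,\bigr)$$
arcs. In particular this is a lower bound for the stick number.
\end{cor}

\begin{proof}
Let $n$ be the number of arcs. We may assume $2\le n\le N$. Theorems A and \ref{thm:main} then give $N\le n^{3/2}\exp(C\sqrt{\log N})$.
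\end{proof}

The braid index is at most half the arc index \cite{Cr}. So a polygon with $n$ edges also has braid index at most $n^{3/2+o(1)}$, whether or not it is alternating. Although the writhe of a diagram of such a polygon can be of order $n^2$, we also get the following.

\begin{cor}
Every regular projection of an unknotted polygon with $n$ edges has writhe at most $n^{3/2}\exp(C\sqrt{\log n})$ in absolute value.
\end{cor}

\begin{proof}
Let $w\ne0$ be the writhe. The polygon and a small translate of it in the direction of projection bound an annulus, and their linking number is $w$. So they form a $(2,2w)$ torus link with $2n$ edges. This link is alternating and non-split, and has crossing number $2|w|$. Apply Theorems A and \ref{thm:main}.
\end{proof}

Allowing $\delta>1$ lets us treat curves of high degree whose strands do not come extremely close to each other.

\begin{cor}\label{cor:fourier}
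Fix $B,\varepsilon>0$. Let $\gamma:\RR/2\pi\ZZ\to\RR^3$ be a trigonometric polynomial of degree at most $d$ such that
$$|\gamma|\le1\qquad\text{and}\qquad|\gamma(\theta)-\gamma(\theta')|\ge d^{-B}\operatorname{dist}(\theta,\theta')\quad\text{for all }\theta,\theta'.$$
Then the knot $\gamma$ has arc index at most $C(B,\varepsilon)\,d^{3/2+\varepsilon}$.
\end{cor}

\begin{proof}
We may assume that $d$ is large. Put $\eta=\varepsilon/2$, and fix an integer $\delta>(B+1)/\eta$. Divide the circle into $n=\lceil d^{1+\eta}\rceil$ equal intervals. On each of them, interpolate $\gamma$ in degree $\delta$ at equally spaced points, including both ends. Call $\sigma$ the resulting closed curve. Bernstein's inequality gives $|\gamma^{(\delta+1)}|\le d^{\delta+1}$. Hence
$$|\sigma'-\gamma'|=O(d^{\delta+1}n^{-\delta})=O(d^{1-\eta\delta}),$$
which is less than $d^{-B}/2$. So the curves $\gamma+s(\sigma-\gamma)$, $0\le s\le1$, are embedded and have no cusp. We apply Theorem \ref{thm:main} to $\sigma$.
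\end{proof}

\section{A bound for polynomial knots}\label{sec:poly}

Let $\gamma(t)=(x(t),y(t),z(t))$ be a polynomial knot whose $xy$-diagram is regular. We assume that $\deg x=a$ and $\deg y=b$ are coprime, that $\deg z\le c$, and that $a<b\le c$. The diagram then has at most $(a-1)(b-1)/2$ crossings.

\begin{defi}
Let $\mu\ge1$. The diagram is $\mu$-tame if $\RR$ can be divided into at most $a+b$ intervals, in such a way that any two of the corresponding arcs, distinct or not, have at most $\mu$ crossings.
\end{defi}

We give the variables $x,y,z$ the weights $a,b,c$. If a polynomial $P$ has weight at most $W$, then $\deg(P\circ\gamma)\le W$ and $\deg_zP\le W/c$. The first lemma is the partitioning theorem of \cite{GK}, adapted to these weights.

\begin{lemma}\label{lem:GK}
Given $M$ points of $\RR^3$ and an integer $s\ge1$, there are nonzero polynomials $P_1,\dots,P_s$ with the following properties. Their product has weight at most $9(2^sabc)^{1/3}$, and each of the $2^s$ cells $\{\pm P_1>0,\dots,\pm P_s>0\}$ contains at most $M/2^s$ of the points.
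\end{lemma}

\begin{proof}
The number of monomials of weight at most $W$ is at least the volume $W^3/(6abc)$ of the corresponding simplex. By the ham sandwich theorem \cite{ST}, a vector space of polynomials of dimension larger than $m$ contains a nonzero element which bisects $m$ given finite sets. This means that it is positive on at most half of each set, and negative on at most half. So we can choose $P_j$, of weight at most $(6\cdot2^jabc)^{1/3}$, bisecting the points in each of the $2^{j-1}$ cells defined by $P_1,\dots,P_{j-1}$. The sum of these weights is at most $9(2^sabc)^{1/3}$.
\end{proof}

\begin{lemma}\label{lem:half}
There are absolute constants $C_1,C_2$ with the following property. Suppose that the diagram is $\mu$-tame, and consider a set of $M$ crossings with $M^2\ge C_1\mu abc$. Then there is a level function $\lambda$ which separates at least half of them, and which satisfies
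$$\Var\lambda\le C_2\,\frac{(\mu ab)^2c}{M^2}.$$
\end{lemma}

\begin{proof}
Put $W_0=216^2\mu abc/M$ and $C_1=16\cdot216^2$. Let $s$ be the least integer such that $W=9(2^sabc)^{1/3}$ is at least $W_0$. Since $M\le ab/2$, we have $W_0>9c$. Therefore $s\ge1$, and
$$a+b\le 2c\le W\le2W_0\le M/8<ab .$$
Apply Lemma \ref{lem:GK} to the upper points of the $M$ crossings, and put $P=P_1\cdots P_s$.

Let $-\lambda(t)$ be the number of sign changes in the sequence
$$P(\gamma(t)),\quad \partial_zP(\gamma(t)),\quad \partial_z^2P(\gamma(t)),\quad\dots,$$
where zero terms are omitted. This sequence has at most $2W/c$ terms. Each of them vanishes identically or has at most $W$ zeros, and modifying one term changes $\lambda$ by at most $2$. Hence the total variation of $\lambda$ is at most $8W^2/c$, which is the required bound. If $\lambda$ is discontinuous at a parameter of a crossing, we extend its value there to a small interval. This does not increase the variation.

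Consider any crossing of the diagram, with lower point $q$ and upper point $p$. If $P$ vanishes on the whole vertical line through them, then $\lambda$ is zero at both points. Otherwise the Budan--Fourier theorem \cite[Chapter 2]{BPR} shows that $\lambda(p)-\lambda(q)$ is at least the number of zeros of $P$ on the segment $(q,p]$. So $\lambda$ is a level function.

We now count the crossings of our set which are not separated. The polynomial $P$ has a nonzero coefficient $R(x,y)$ as a polynomial in $z$, and $R$ has weight less than $ab$. As $a$ and $b$ are coprime, the monomials of $R$ have distinct weights. So $R(x(t),y(t))$ is not identically zero. It follows that $P$ vanishes on the whole vertical line for at most $W$ crossings.

If $P\circ\gamma$ is identically zero, all the other crossings are separated, and we are done. If not, there are at most $W$ crossings with $P(q)=0$. For every remaining crossing which is not separated, $P$ has no zero on $[q,p]$. Hence $p$ and $q$ lie in the same cell.

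Let $n_O$ be the number of arcs, among those given by tameness, which meet a cell $O$. The zeros of $P\circ\gamma$ divide these arcs into at most $a+b+W$ pieces. So $\sum_On_O\le2W$. The number of crossings of our set with both points in $O$ is at most
$$\min\bigl(M/2^s,\ \mu n_O^2\bigr)\le n_O\sqrt{\mu M/2^s}.$$
Since $2^s=W^3/(729\,abc)$, the number of crossings of our set which are not separated is at most
$$2W+2W\sqrt{\mu M/2^s}=2W+54\sqrt{\mu abc\,M/W}\le\frac M4+\frac M4 .\qedhere$$
\end{proof}

\begin{thm}\label{thm:poly}
There is an absolute constant $C$ such that, if the diagram of $\gamma$ is $\mu$-tame, then the knot $K$ represented by $\gamma$ satisfies
$$\alpha(K)\le C(\mu ab)^{2/3}c^{1/3}.$$
\end{thm}

\begin{proof}
Put $M_*=\sqrt{C_1}\,(\mu ab)^{2/3}c^{1/3}$. We construct a level function $\lambda$ with $\Var\lambda=O(M_*)$ which separates all but at most $M_*$ crossings.

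If the diagram has at most $M_*$ crossings, we take $\lambda=0$. Otherwise $M_*<ab$, so that $c\le ab$ and $M_*^2\ge C_1\mu abc$. As long as more than $M_*$ crossings are not separated, we apply Lemma \ref{lem:half} to the set that they form. Let $\lambda$ be the sum of the level functions so obtained. It is a level function, and it separates every crossing separated by one of its terms. The successive sets have sizes $M_1,M_2,\dots$ with $M_j>M_*$ and $M_{j+1}\le M_j/2$. Hence
$$\Var\lambda\le C_2(\mu ab)^2c\sum_jM_j^{-2}\le\frac43\,C_2\frac{(\mu ab)^2c}{M_*^2}=O(M_*).$$

Restrict the diagram to a large rectangle which contains all crossings and extrema, and whose boundary it meets twice. Perturb it slightly, so that its events have distinct abscissae. It has fewer than $a$ extrema of $x$. Corollary \ref{cor:level} gives a chord presentation with $O(M_*)$ chords. One more chord joining the two ends gives a presentation of $K$.
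\end{proof}

\begin{cor}\label{cor:cheb}
Let $K$ be a polynomial knot $(T_a,T_b,z)$, where $a,b$ are coprime, $a<b\le c$ and $\deg z\le c$. Then $\alpha(K)\le C(ab)^{2/3}c^{1/3}$. If moreover $K$ is an alternating knot of crossing number $N$, then
$$c\ge\frac{N^3}{C^3(ab)^2}\qquad\text{and}\qquad N\le Cc^{5/3}.$$
\end{cor}

\begin{proof}
The critical points of $T_a$ and $T_b$ divide $\RR$ into $a+b-1$ intervals. All the crossings lie in the square $[-1,1]^2$. In the coordinates $(\arccos x,\arccos y)$ on this square, the corresponding arcs are straight segments. So the diagram is $1$-tame, and we apply Theorems \ref{thm:poly} and A.
\end{proof}

\begin{rem}
Suppose that $N$ is at least a fixed fraction of $ab$. Then Corollary \ref{cor:cheb} shows that $c$ is at least a fixed fraction of $ab$. Up to a constant factor, this is the bound recalled in Example \ref{ex:cheb}, but it now holds for every Chebyshev diagram of an alternating knot. It is sharp in this range, because the alternating diagram can be realized with $\deg z=ab-a-b$ \cite{KP}.
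\end{rem}

\begin{rem}
Theorem \ref{thm:poly} improves on B\'ezout's bound in degree $d$ as soon as $\mu$ is of smaller order than $\sqrt d$. Thus, in coprime bidegree, a polynomial knot whose arc index is of order $d^2$ must have two arcs crossing each other at least about $\sqrt d$ times, however its diagram is divided into $a+b$ arcs. We have not been able to exclude such knots. It also remains open whether the stick number of every alternating knot is bounded below by a linear function of its crossing number.
\end{rem}

\end{document}
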